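# The exact irregularity of generic and extremal Hölder paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galeati and Gubinelli proved that almost every path in $C^\delta([0,1];\mathbb R^d)$ is $\rho$-irregular for all $\rho<1/(2\delta)$. We determine, up to its boundary, the whole region of pairs $(\gamma,\rho)$ for which almost every path is $(\gamma,\rho)$-irregular, for all $d$ and $\delta$. It is strictly larger than their region whenever $\delta>1$. We also answer their question whether a path with $\delta\le 1/d$ can have a decay exponent above $1/(2\delta)$. Almost no path does, but the largest possible exponent is $1/\delta-(d-1)/2$. Finally, we find the optimal decay rates for generic paths in $C^0$ and $L^p$.

## 1. Introduction

For a measurable path $w:[0,1]\to\mathbb R^d$ and an interval $I\subset[0,1]$, put
$$\Phi^w_I(\xi)=\int_I e^{i\xi\cdot w_t}\,dt .$$
This is the Fourier transform of the occupation measure of $w$ on $I$. Following Catellier and Gubinelli [CG], $w$ is *$(\gamma,\rho)$-irregular* if
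$$|\Phi^w_I(\xi)|\le C|I|^\gamma|\xi|^{-\rho}\qquad\text{for all } I \text{ and all } \xi\neq0 .$$
It is *$\rho$-irregular* if this holds for some $\gamma>1/2$. Only large $|\xi|$ matter. For $0\le\gamma\le1$, define
$$\rho_w(\gamma)=\sup\{\rho\ge0:\ w\text{ is }(\gamma,\rho)\text{-irregular}\}.$$
This function is nonincreasing. Interpolation with $|\Phi^w_I|\le|I|$ gives
$$\rho_w(\gamma)\ge\rho_w(\gamma_0)\min\Big\{1,\frac{1-\gamma}{1-\gamma_0}\Big\}\qquad(\gamma_0<1).\tag{1}$$
In particular, $\rho_w(1/2)$ is the threshold for $\rho$-irregularity.

The space $C^\delta$ consists of the paths with $\lfloor\delta\rfloor$ continuous derivatives, the last of which is $(\delta-\lfloor\delta\rfloor)$-Hölder. A Borel subset of a Banach space is *shy* if some tight probability measure vanishes on all its translates. A property holds for *almost every* (a.e.) element if it holds outside a shy Borel set. Countable unions of shy sets are shy [HSY].

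### Previous results

Building on the results of Kahane [Ka] and of [CG] for fractional Brownian motion, Galeati and Gubinelli [GG, §3.1] proved the following.

* For $\delta>0$, a.e. $w\in C^\delta$ satisfies
$$\rho_w(\gamma)\ge\min\Big\{\frac{1-\gamma}{\delta},\frac1{2\delta}\Big\}.\tag{2}$$
* Almost every $w\in C^0$ is $\rho$-irregular for every $\rho$.
* Almost every $w\in L^p$, $1\le p<\infty$, satisfies $|\Phi^w_I(\xi)|\le C|I|^\gamma e^{-c|\xi|}$ for some $c,\gamma>0$.

They showed that (2) is sharp when $\delta<1$ and $\gamma\ge1/2$, and when $1/d<\delta\le1$. For $\delta\le1/d$ they asked whether $1/(2\delta)$ can be exceeded, either by some path or by generic paths. These are points 3–5 of their remark on optimality. The only examples given there are smooth monotone functions, for $d=\delta=1$.

Related work treats other stochastic processes, other norms on occupation measures, and lower path regularity [HP, RT, GGe, HTV]. To my knowledge, none of it improves the three statements above or answers this question. On the deterministic side, Kôno [Ko] showed that the difference of the two coordinates of Peano's curve has a continuous occupation density. Leclerc [Le] constructed Hölder phases with a positive decay exponent from conjugacies of expanding maps.

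### New results

For $\delta\ge d$, let $\mathcal N\subset C^\delta$ be the open set of paths for which $\det(w',\dots,w^{(d)})$ has no zero. Its complement also has interior points. For $\delta<d$, put $\mathcal N=\emptyset$.

**Theorem A.** Let $d\ge1$ and $\delta>0$. Almost every $w\in C^\delta$ satisfies, for all $\gamma\in[0,1]$,
$$\rho_w(\gamma)=\begin{cases}\min\Big\{\dfrac{1-\gamma}{\min(\delta,d+1)},\ \dfrac1{2\min(\delta,1)}\Big\},&w\notin\mathcal N,\\[3mm]\min\Big\{\dfrac{1-\gamma}{d},\ \delta-\dfrac12\Big\},&w\in\mathcal N.\end{cases}$$

This is strictly larger than the bound (2) for every $\delta>1$ and $\gamma<1/2$. If $\delta>d+1$, it is strictly larger for every $\gamma<1$. For example, outside $\mathcal N$ the bound $\rho_w(0)\ge1/(2\delta)$ is replaced by these exact values:

| range | $\delta\le1$ | $1\le\delta\le2$ | $2\le\delta\le d+1$ | $\delta\ge d+1$ |
|---|---|---|---|---|
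| $\rho_w(0)$ | $1/(2\delta)$ | $1/2$ | $1/\delta$ | $1/(d+1)$ |

The case $\delta\ge d+1$, and the case $w\in\mathcal N$ with $\delta\ge2$, need only classical arguments and are included for completeness.

**Theorem B.** Let $0<\delta\le1/d$ and $\rho_0=\frac1\delta-\frac{d-1}2$.

1. Every $w\in C^\delta$ satisfies $\rho_w(\gamma)\le\min\{(1-\gamma)/\delta,\ \rho_0\}$.
2. If $\delta<1/d$, there is a $w\in C^\delta$ for which equality holds for all $\gamma$.
3. If $\delta=1/n$ for an integer $n\ge d$, there is an explicit $w\in C^\delta$ with $\rho_w(0)=\rho_0$. If $n\ge2d-2$, this path is also $(\frac12,\frac1{2\delta})$-irregular.

Note that $\rho_0\ge\frac1{2\delta}+\frac12$. For $d=1$, the extremal decay exponent is twice the generic one.

**Theorem C.** Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing. Consider the property
$$\text{for every }\gamma\in[0,1),\qquad|\Phi^w_I(\xi)|\le C_\gamma|I|^\gamma e^{-\omega(|\xi|)}\quad\text{for all }I,\xi.\tag{3}$$

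1. If $\int_1^\infty\omega(r)r^{-2}dr<\infty$, then a.e. $w\in C^0$ satisfies (3). Otherwise no bounded path does.
2. For every $\omega$ and $1\le p<\infty$, a.e. $w\in L^p$ satisfies (3).

We do not decide in general whether the suprema $\rho_w(\gamma)$ are attained. We also do not prove that Theorem B(1) is sharp when $\delta=1/d$, $d\ge2$ and $0<\gamma<1/2$.

## 2. Tools

Implicit constants may depend on fixed parameters and functions. In almost sure statements they may also depend on the sample. Fourier transforms use the kernel $e^{i\xi\cdot x}$.

Each irregularity estimate with a fixed constant defines a closed set. To prove that a Borel property holds almost everywhere, it suffices to find a random element $W$ with tight law such that, for every $f$, the path $f+W$ has the property almost surely. We also use the following criterion (compare [Ma]).

**Lemma 1.** Let $A$ be a closed subset of a Banach space. Suppose that for each $\eta>0$ there is a random element $V$ of a finite-dimensional subspace with $\|V\|\le\eta$ and $\sup_f\mathbb P(f+V\in A)\le\eta$. Then $A$ is shy.

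*Proof.* Take independent $V_n$ corresponding to $\eta=2^{-n}$. Their sum takes values in a compact set. Conditioning on all summands except $V_n$ gives $\mathbb P(f+\sum_jV_j\in A)\le2^{-n}$ for every $n$. ∎

The next lemma is the standard Khasminskii–Garsia inequality.

**Lemma 2.** Let $(Y_k)$ be a finite nonnegative sequence adapted to $(\mathcal G_k)$. If $\mathbb E[\sum_{k\ge j}Y_k\mid\mathcal G_j]\le K$ for every $j$, then $\mathbb E(\sum_k Y_k)^p\le p!K^p$ for all $p\in\mathbb N$.

*Proof.* Bound the power by $p!\sum_{k_1\le\dots\le k_p}Y_{k_1}\cdots Y_{k_p}$ and condition successively. ∎

**Net argument.** Suppose that for each $R=2^n$ we have $R^{O(1)}$ random variables whose $p$-th moments are at most $C_p$, for every $p$. By Markov's inequality and Borel–Cantelli, for each $\varepsilon>0$ they are almost surely all at most $R^\varepsilon$ when $R$ is large. We apply this on polynomially fine nets of frequencies or directions. The estimates extend off the net by Lipschitz continuity, for example by $|\nabla\Phi^w_I|\le|I|\,\|w\|_\infty$.

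**Lemma 3.** Let $m\ge2$ and let $\phi\in C^m([0,1];\mathbb R)$ satisfy $K^{-1}\le\max_{1\le j\le m}|\phi^{(j)}(u)|\le K$ for all $u$. Then $|\int_Je^{i\lambda\phi}|\le C_{m,K}\lambda^{-1/m}$ for all intervals $J\subset[0,1]$ and all $\lambda>0$.

*Proof.* We may assume $\lambda\ge1$. Divide $[0,1]$ into intervals of length at most $1/(2K^2)$. On each of them, either $|\phi^{(m)}|\ge1/K$ throughout, or some $j<m$ has $|\phi^{(j)}|\ge1/K$ at one point and hence $|\phi^{(j)}|\ge1/(2K)$ throughout. If the derivative so obtained has order one, integrate by parts using $|\phi''|\le K$. If it has order $j\ge2$, van der Corput's lemma [St, Ch. VIII] gives $O(\lambda^{-1/j})$. ∎

## 3. Upper bounds for every path

**Proposition 4.** Let $w\in C^\delta$.

(a) We have $\rho_w(\gamma)\le(1-\gamma)/\min(\delta,d)$. If $w\notin\mathcal N$, then $\rho_w(\gamma)\le(1-\gamma)/\min(\delta,d+1)$.

(b) If $d\ge2$ and $\delta\ge1$, then $\rho_w(0)\le1/2$.

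(c) If $\delta\le1/d$, then $\rho_w(0)\le1/\delta-(d-1)/2$.

*Proof.* (a) Let $\sigma$ be the denominator in the claimed bound. There are a time $t_0$ and a unit vector $v$ orthogonal to $w^{(j)}(t_0)$ for all integers $1\le j<\sigma$. Indeed, either there are at most $d-1$ such integers, or there are $d$ and we can take $t_0$ to be a zero of the determinant.

By Taylor's theorem, $|v\cdot(w_t-w_{t_0})|\lesssim|t-t_0|^\sigma$. Take a short interval $I\ni t_0$ and $\xi=c|I|^{-\sigma}v$, with $c$ small. Then $|\Phi^w_I(\xi)|\ge|I|/2$. Letting $|I|\to0$ shows that $(\gamma,\rho)$-irregularity forces $\gamma+\sigma\rho\le1$.

For the other two parts, let $\mu$ be the occupation measure of $w$ on $[0,1]$.

(b) This is the dimension argument of [GG]. If $\rho_w(0)>1/2$, then
$$\iint|w_t-w_s|^{-1}\,ds\,dt=c_d\int|\hat\mu(\xi)|^2|\xi|^{1-d}d\xi<\infty .$$
That is impossible for a Lipschitz path.

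(c) We may assume $\rho_w(0)>d/2$. Fix $0<s<\rho_w(0)-d/2$. Then $\mu\in H^s$, so the image of $w$ has positive volume.

For small $r$, group the cubes $r(z+[0,1]^d)$, $z\in\mathbb Z^d$, into columns parallel to $e_d$. In each column that meets the image, select the highest cube that meets it. The set $Z$ of selected indices has $|Z|\gtrsim r^{1-d}$.

Choose $\psi\in C_c^\infty$ such that $\psi\ge1$ on $[-1,2]^d$, $\psi\ge0$ outside $3e_d+[0,1]^d$, and all moments of $\psi$ of order at most $\lceil s\rceil$ vanish. To obtain it, start from a nonnegative bump and correct its moments inside $3e_d+[0,1]^d$. Put $\Psi(x)=\sum_{z\in Z}\psi(x/r-z)$.

Each summand is nonnegative on the image of $w$. Also $\mu(B(w_t,r))\gtrsim r^{1/\delta}$ for every $t$, by Hölder continuity. Therefore $\int\Psi\,d\mu\gtrsim|Z|r^{1/\delta}$. On the other hand,
$$\int|\xi|^{-2s}|\hat\Psi(\xi)|^2d\xi=r^{d+2s}\int|\theta|^{-2s}|\hat\psi(\theta)|^2\Big|\sum_{z\in Z}e^{iz\cdot\theta}\Big|^2d\theta\lesssim r^{d+2s}|Z|.$$
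Here we used Parseval's identity on each period cube, and the fact that $|\theta|^{-2s}|\hat\psi(\theta)|^2$ is bounded and rapidly decreasing.

Cauchy–Schwarz now gives $|Z|^{1/2}r^{1/\delta}\lesssim r^{s+d/2}$. Hence $s+d/2\le1/\delta-(d-1)/2$. ∎

Parts (a) and (c) prove Theorem B(1).

## 4. Lower bounds for almost every path

Let $H>\delta>1$, and let $B$ be a Brownian motion in $\mathbb R^d$ with filtration $(\mathcal F_t)$. As in [GG], we perturb by a locally nondeterministic Gaussian process. For fixed $f\in C^\delta$, set
$$X=f+W,\qquad W_t=\int_0^t(t-r)^{H-1/2}dB_r .$$
The process $W$ belongs to $C^{\delta'}$ for every $\delta'<H$. Thus its law is tight in $C^\delta$, and by Fernique's theorem $\|X\|_{C^\delta}$ has moments of all orders. Given $\mathcal F_s$, the vectors $X_t$ and $X'_t$ are Gaussian with covariances $c(t-s)^{2H}\mathrm{Id}$ and $c'(t-s)^{2H-2}\mathrm{Id}$.

**Proposition 5.** Let $1<\delta<2$. Almost every $w\in C^\delta$ has the following properties.

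(i) $\rho_w(1-\delta/2)\ge1/2$.

(ii) If $d=1$ and $w'$ has no zero, then $\rho_w(\gamma)\ge\min\{1-\gamma,\delta-1/2\}$ for all $\gamma$.

*Proof.* **Localisation.** Fix a small $\varepsilon>0$ and $\delta<H<\delta/(1-\varepsilon)$. For large dyadic $R$ and $R\le|\xi|\le2R$, put
$$v=\xi/|\xi|,\qquad\ell=R^{-(1-\varepsilon)/\delta},\qquad t_k=k\ell .$$
Then $R\ell^\delta=R^\varepsilon$, and $R\ell^H=R^\theta$ for some $\theta>0$.

Choose $0\le\chi\in C_c^\infty((1,3))$ with $\sum_{k\in\mathbb Z}\chi(u-k)=1$. Whenever $[t_k,t_{k+3}]\subset[0,1]$, set
$$Z_k=\int\chi(t/\ell-k)e^{i\xi\cdot X_t}dt .$$
This variable is $\mathcal F_{t_{k+3}}$-measurable, and
$$|\mathbb E[Z_k\mid\mathcal F_{t_k}]|\le e^{-cR^{2\theta}}.\tag{4}$$
For $0\le u\le3$, write
$$\xi\cdot(X_{t_k+\ell u}-X_{t_k})=a_ku+r_k(u),\qquad a_k=\ell\,\xi\cdot X'_{t_k}.$$
Then $|Z_k|=\ell|\hat G_k(a_k)|$, where $G_k=\chi e^{ir_k}$.

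**The slope remains random after conditioning on the remainder.** We claim that, for $0\le j<k$,
$$\text{given }\mathcal F_{t_j}\text{ and }r_k,\text{ the variable }a_k\text{ has a density bounded by }C(k-j)^{1-\delta}.\tag{5}$$
Choose $q\in L^2(0,4)$ with $\int_0^u(u-r)^{H-1/2}q(r)\,dr=u$ for $1\le u\le4$. Such a $q$ is a multiple of the fractional derivative of order $H+1/2$ of a smooth function that vanishes near $0$ and equals $u$ on $[1,4]$. With $L=t_k-t_j$, define the standard Gaussian variable
$$\zeta=\frac1{\sqrt L\,\|q\|_2}\int_{t_j}^{t_j+4L}q\Big(\frac{r-t_j}L\Big)\,v\cdot dB_r .$$
It is independent of the pair consisting of $\mathcal F_{t_j}$ and the process $X-\zeta\,\mathbb E[\zeta X]$. For $t\in[t_k,t_{k+3}]$ we have
$$\mathbb E[\zeta X_t]=vL^{H-1}(t-t_j)/\|q\|_2,$$
which is affine in $t$. Consequently $r_k$ does not involve $\zeta$, while the coefficient of $\zeta$ in $a_k$ is
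$$\ell|\xi|L^{H-1}/\|q\|_2\gtrsim R^\theta(k-j)^{H-1}.$$
This proves (5).

**Square function estimate.** We define events $A_k\in\mathcal F_{t_k}$ and $A_k'\in\sigma(r_k)$, and a number $\kappa$, such that $Y_k=1_{A_k\cap A'_k}|Z_k|^2$ satisfies
$$Y_k\lesssim\kappa^2\ell^2,\qquad\mathbb E[Y_k\mid\mathcal F_{t_j}]\lesssim\kappa^2\ell^2(k-j)^{1-\delta}\quad(j<k),\tag{6}$$
with deterministic constants.

For (i), let both events be the whole probability space and let $\kappa=1$. Then (6) follows from (5) and Plancherel's theorem, since $\|G_k\|_2=\|\chi\|_2$.

For (ii), take
$$A_k=\{|X'_{t_k}|\ge R^{-\varepsilon}\},\qquad A'_k=\{\|r_k\|_{C^\delta[0,3]}\le R^{2\varepsilon}\},\qquad\kappa=R^{1-\delta+5\varepsilon}.$$
Since $\|r_k\|_{C^\delta}\lesssim R^\varepsilon\|X\|_{C^\delta}$, the probability that $A_k'$ fails decays faster than any power of $R$. On $A'_k$ we have $\|G_k\|_{C^\delta}\lesssim R^{4\varepsilon}$. Second differences of $G_k$ with step $h\le1$ are therefore $O(R^{4\varepsilon}h^\delta)$ in both $L^1$ and $L^2$. Applying this on dyadic frequency ranges gives, for $\lambda\ge1$,
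$$\sup_{|a|\ge\lambda}|\hat G_k(a)|^2+\int_{|a|\ge\lambda}|\hat G_k(a)|^2da\lesssim R^{8\varepsilon}\lambda^{-2\delta}.$$
On $A_k$ we have $|a_k|\ge\lambda:=R^{1-\varepsilon}\ell$, and $R^{4\varepsilon}\lambda^{-\delta}\le\kappa$. Together with (5), this proves (6).

In either case, let $K$ be a set of $N$ consecutive indices. Lemma 2 with $\mathcal G_k=\mathcal F_{t_{k+3}}$ gives $\|\sum_{k\in K}Y_k\|_{L^p}\lesssim_p\kappa^2\ell^2N^{2-\delta}$. In each residue class modulo $3$, the variables $1_{A_k}(Z_k-\mathbb E[Z_k\mid\mathcal F_{t_k}])$ are martingale differences. Burkholder's inequality yields
$$\Big\|\sum_{k\in K}1_{A_k}Z_k\Big\|_{L^{2p}}\lesssim_p\kappa\ell N^{1-\delta/2}.$$
The errors from (4) and from the complements of the $A_k'$ are absorbed because $\kappa\ell\ge R^{-2}$. By the net argument, almost surely, for all $R$, $\xi$ and $K$,
$$\Big|\sum_{k\in K}1_{A_k}Z_k\Big|\lesssim\kappa\,(N\ell)^{1-\delta/2}R^{-1/2+2\varepsilon}.\tag{7}$$

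**Conclusion.** Given $I$, let $K=\{k:[t_k,t_{k+3}]\subset I\}$. Then $\Phi_I^X(\xi)-\sum_{k\in K}Z_k$ is a sum of $O(1)$ terms of the form $\int_I\chi(t/\ell-k)e^{i\xi\cdot X_t}dt$. Each is at most $\min(\ell,|I|)\le|I|^{1-\delta/2}\ell^{\delta/2}$. Thus (7) with $\kappa=1$ gives
$$|\Phi^X_I(\xi)|\lesssim|I|^{1-\delta/2}R^{-1/2+2\varepsilon}.$$

For (ii), suppose that $X'$ has no zero. Then all the $A_k$ occur for large $R$. In each of the $O(1)$ remaining terms, factor out $e^{i\xi X'(t_*)t}$, where $t_*$ is a point of its interval of integration. The other factor is bounded and has total variation $O(1+R\ell^\delta)$. Integration by parts bounds the term by $O(R^{-1+\varepsilon})$. Hence
$$|\Phi^X_I(\xi)|\lesssim\min\{|I|,R^{-1+\varepsilon}\}+\min\{|I|,\ |I|^{1-\delta/2}R^{1/2-\delta+7\varepsilon}\}.$$
Interpolate in each minimum as in (1). Since $\delta-1/2>1-\delta/2$, this gives $\rho_X(\gamma)\ge\min\{1-\gamma,\delta-1/2\}-O(\varepsilon)$.

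Both claims follow by intersecting over a sequence $\varepsilon\to0$. ∎

**Proposition 6.** If $\delta\ge2$, then $\rho_w(0)\ge1/\delta$ for a.e. $w\in C^\delta$.

*Proof.* Let $m=\lfloor\delta\rfloor$ and $H=\delta+\varepsilon$. Put $\Lambda=C_0(1+\|X\|_{C^\delta})$, where $C_0$ is large in terms of $m$. For a unit vector $v$, call a dyadic interval $J$ *$v$-flat* if $\sup_J|v\cdot X'|\le\Lambda|J|^{\delta-1}$.

**There are few flat intervals.** Fix $n$ and $v$. Let $Y_k$, $0\le k<2^n$, be the indicator of the event $|v\cdot X'(k2^{-n})|\le2^{-n(\delta-1-\varepsilon)}$. For $j<k$,
$$\mathbb E[Y_k\mid\mathcal F_{j2^{-n}}]\lesssim2^{2n\varepsilon}(k-j)^{1-H}.$$
Since $H>2$, Lemma 2 gives $\|\sum_k Y_k\|_{L^p}\lesssim_p2^{2n\varepsilon}$. Apply the net argument to a $2^{-n\delta}$-net of the sphere. For large $n$, the left endpoint of a $v$-flat interval of length $2^{-n}$ is counted at the net point nearest to $v$. So, almost surely, there are $O(2^{3n\varepsilon})$ such intervals, uniformly in $n$ and $v$.

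**Estimate on an interval that is not flat.** Suppose that $J$, with left endpoint $t_J$, is not $v$-flat. Put
$$S=|J|\sup_J|v\cdot X'|>\Lambda|J|^\delta,\qquad\phi(u)=S^{-1}v\cdot X(t_J+|J|u).$$
Then $\sup|\phi'|=1$, and $\phi^{(m)}$ oscillates by at most $2/C_0$ on $[0,1]$. Thus $\phi'$ is within $O(1/C_0)$, in $C^{m-1}$, of a polynomial of degree at most $m-1$. By equivalence of norms on such polynomials, Lemma 3 applies with $K$ depending only on $m$. For $\xi=|\xi|v$ and every subinterval $J'\subset J$, we get
$$|\Phi^X_{J'}(\xi)|\lesssim|J|\min\{1,(|\xi||J|^\delta)^{-1/m}\}\le|\xi|^{-1/\delta},$$
because $m\le\delta$.

**Stopping.** Starting from $[0,1]$, bisect each interval as long as it is $v$-flat and longer than $|\xi|^{-1/\delta}$. The final partition has $O(|\xi|^{3\varepsilon/\delta})$ members. Each contributes $O(|\xi|^{-1/\delta})$ to $\Phi^X_I(\xi)$, for any $I$. Hence $\rho_X(0)\ge(1-3\varepsilon)/\delta$. Intersect over a sequence $\varepsilon\to0$. ∎

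**Proposition 7.** If $\delta\ge2$, every $w\in\mathcal N$ has $\rho_w(0)\ge1/d$. If $\delta\ge d+1$, a.e. $w\in C^\delta$ has $\rho_w(0)\ge1/(d+1)$.

*Proof.* For $d=1$, the first claim follows by integration by parts. For $d\ge2$, apply Lemma 3 with $m=d$ to $v\cdot w$. The constant $K$ is uniform in the unit vector $v$ by compactness.

For the second claim, take instead $X_t=f_t+\sum_{j=1}^{d+1}\zeta_jt^j$, with independent standard Gaussian vectors $\zeta_j$. The vector $\Gamma(t,v)=(v\cdot X^{(j)}_t)_{j=1}^{d+1}$ has a density bounded uniformly in $(t,v)\in[0,1]\times\mathbb S^{d-1}$. This parameter set has an $r$-net of size $O(r^{-d})$.

Suppose that $\max_j|\zeta_j|\le M$ and that $\Gamma$ has a zero. At a nearest net point, the first $d$ coordinates of $\Gamma$ are $O_M(r)$. The last is $o(1)$, by uniform continuity of $f^{(d+1)}$. The probability of this event is therefore at most $O_M(r^{-d}r^d)\,o(1)$, which tends to zero. So almost surely $\Gamma$ has no zero, and Lemma 3 applies with $m=d+1$. ∎

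## 5. Upper bounds for almost every path

**Proposition 8.** If $\delta\le1$, then $\rho_w(0)\le1/(2\delta)$ for a.e. $w\in C^\delta$.

*Proof.* Fix $\rho>1/(2\delta)$ and $M\ge1$. It suffices to show that the closed set
$$A=\{w:\|w\|_{C^\delta}\le M,\ |\Phi^w_{[0,1]}(\xi)|\le M|\xi|^{-\rho}\text{ for all }\xi\ne0\}$$
is shy. Fix a nonzero $\psi\in C_c^\infty((0,1))$ with $0\le\psi\le1$. With independent random signs $\epsilon_k$, put
$$V_t=\eta N^{-\delta}\sum_{k=0}^{N-1}\epsilon_k\psi(Nt-k)\,e_1 .$$
Then $\|V\|_{C^\delta}\le C\eta\le1$ for small $\eta$. So only functions $f$ with $\|f\|_{C^\delta}\le M+1$ can have $f+V\in A$.

At $\xi=N^\delta e_1/(M+1)$ we have $\Phi^{f+V}_{[0,1]}(\xi)=z+\sum_k\epsilon_kz_k$, where $z$ is deterministic and
$$z_k=i\int_{k/N}^{(k+1)/N}e^{i\xi\cdot f_t}\sin\Big(\frac{\eta\,\psi(Nt-k)}{M+1}\Big)dt .$$
The phase $\xi\cdot f$ varies by at most $1$ on this interval. Hence $|z_k|\ge c/N$ with $c=c(\eta,M)>0$. Either at least half of the real parts, or at least half of the imaginary parts, have modulus at least $c/(2N)$.

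The Littlewood–Offord inequality [Er] states that a randomly signed sum of $n$ real numbers of modulus at least $1$ lies in a given unit interval with probability $O(n^{-1/2})$. It gives
$$\sup_f\mathbb P(f+V\in A)\lesssim_{\eta,M}N^{-1/2}(1+N^{1-\delta\rho})\longrightarrow0 .$$
Apply Lemma 1. ∎

The case $d=1$, $1<\delta<2$ requires a positivity result for occupation densities. For a dyadic interval $J$, let $\Lambda_J$ be the tent function of height one on $J$. Let $0<\alpha<1$, and let the $u_J$ be independent and uniform on $[-\eta,\eta]$. The Faber–Schauder series
$$U=\sum_Ju_J|J|^\alpha\Lambda_J$$
converges uniformly. Both $U$ and its truncations $U_N$ to $|J|\ge2^{-N}$ have $C^\alpha$ norm at most $C\eta$.

**Lemma 9.** Let $g=g_0+U$ with $g_0\in C^\alpha([0,1];\mathbb R)$. Almost surely, $\int_0^1|g_t-a|^{-1}dt=\infty$ for Lebesgue-a.e. $a\in g([0,1])$.

*Proof.* We begin with the usual second moment estimate for occupation densities [GH]. Fix a dyadic interval $I$ with left half $I^-$. Let $\mathbb E_I$ denote integration over the $u_J$ with $J\subset I$.

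Suppose that $s,t$ lie in opposite halves of a dyadic interval $J\subset I^-$. The tent of the parent of $J$ is affine on $J$. So, under $\mathbb E_I$, the variable $g_t-g_s$ has a density bounded by $C|J|^{1-\alpha}/|t-s|$. The integral of this bound over such pairs is $O(|J|^{2-\alpha})$. Summing over $J$, we find for the Gaussian density $p_r$ of variance $r$ that
$$\mathbb E_I\iint_{I^-\times I^-}p_r(g_t-g_s)\,ds\,dt\le C|I|^{2-\alpha}.$$
As $r\downarrow0$, the double integral increases to $(2\pi)^{-1}\int|\Phi^g_{I^-}|^2$. The occupation measure of $g$ on $I^-$ therefore has a density $L_I$, and $\mathcal E_I=|I|^{\alpha-2}\|L_I\|_2^2$ satisfies $\mathbb E_I\mathcal E_I\le C$. By Cauchy–Schwarz,
$$|\{L_I>0\}|\ge|I|^\alpha/(4\mathcal E_I).\tag{8}$$

Now fix $a$, and consider the first time at which $g=a$. Let $I_n$ be the dyadic interval of length $2^{-n}$ immediately to the right of the one containing this time. It exists for all large $n$ if $a\in g([0,1))$. The event $\{I_n=I\}$ depends only on $g$ to the left of $I$, and hence on no $u_J$ with $J\subset I$. It follows that
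$$\mathbb E\big[\mathcal E_{I_n}1_{\{I_n\text{ exists}\}}\big]\le C .$$
By Fatou and Fubini, almost surely $\liminf_n\mathcal E_{I_n}<\infty$ for a.e. $a\in g([0,1])$.

Up to a null set, $\{L_{I_n}>0\}$ lies within $C2^{-n\alpha}$ of $a$. By (8), the set $G=\bigcup_I\{L_I>0\}$ has positive upper density at a.e. $a\in g([0,1])$. Lebesgue's density theorem implies that almost all these points belong to $G$. Almost every point $a\in G$ is a Lebesgue point of some $L_I$ with $L_I(a)>0$. At such a point, $\int L_I(y)|y-a|^{-1}dy=\infty$. ∎

**Proposition 10.** Let $d=1$ and $1<\delta<2$. For a.e. $w\in C^\delta$, we have $\rho_w(0)\le1/2$ if $w'$ has a zero, and $\rho_w(0)\le\delta-1/2$ otherwise.

*Proof.* If $\rho_w(0)>1/2$, then $w$ has an occupation density $L\in L^2$. Fatou's lemma gives
$$\int_0^1\frac{dt}{|w'_t|}\le\liminf_{r\to0}\frac{|\{(s,t):|w_s-w_t|\le r\}|}{2r}\le\|L\|_2^2 .$$
For the first claim it therefore suffices to show that each set
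$$A=\Big\{w:\ \|w\|_{C^\delta}\le M,\ w'\text{ has a zero},\ \int_0^1|w'|^{-1}\le M\Big\}$$
is shy. This set is closed under $C^1$ convergence.

Take $\alpha=\delta-1$, and let $u$ be uniform on $[-\eta,\eta]$ and independent of $U$. Put $V_N(t)=\int_0^t(u+U_N)$ and $V(t)=\int_0^t(u+U)$. Lemma 9, at the level $a=-u$, gives $\mathbb P(f+V\in A)=0$ for every $f\in C^\delta$.

We claim that $\sup_f\mathbb P(f+V_N\in A)\to0$. Otherwise, along a subsequence, there are $f_N$ with $\mathbb P(f_N+V_N\in A)\ge c>0$. These $f_N$ are bounded in $C^\delta$, so a further subsequence converges in $C^1$ to some $f\in C^\delta$. Closedness of $A$ and the reverse Fatou lemma give $\mathbb P(f+V\in A)\ge c$, a contradiction. Since $\|V_N\|_{C^\delta}\le C\eta$, Lemma 1 shows that $A$ is shy.

Now suppose that $w'$ has no zero and $\rho_w(0)>\delta-1/2$. Then $L\in H^s$ for some rational $s\in(\delta-1,1)$. The map $w$ is bi-Lipschitz, and $|w'|=1/(L\circ w)$ is bounded above and below. The double-integral formula for the $H^s$ seminorm shows that $w'\in H^s(0,1)$.

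The paths with $w'\in H^s$ form a Borel linear subspace of $C^\delta$. It is proper, because $\sum_{n\ge1}2^{-n(\delta-1)}\cos(2^{n+1}\pi t)$ lies in $C^{\delta-1}\setminus H^s$. A line not parallel to this subspace meets each of its translates at most once, so the subspace is shy. ∎

**Proof of Theorem A.** Proposition 4(a) gives the upper bound by the first entry of each minimum. With (1) and the monotonicity of $\rho_w$, the remaining bounds are as follows.

* For $\delta\le1$, use (2) and Proposition 8. When $d=\delta=1$, the two formulas agree.
* For $1<\delta<2$, the lower bounds are Proposition 5. The upper bounds are Proposition 4(b) if $d\ge2$ and Proposition 10 if $d=1$.
* For $\delta\ge2$, each minimum equals its first entry. The lower bounds are Propositions 6 and 7. ∎

## 6. Extremal paths

We first prove Theorem B(2), so let $\delta<1/d$. The idea is to build the occupation measure by a subdivision scheme. B-spline subdivision [CDM] gives very smooth measures, but its smallest weights leave a $C^\delta$ path too little time to visit the corresponding sites. We round these weights at random. We then correct the rounding so that it acts only on high-order differences of the measure.

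### 6.1. A random subdivision step

Fix an integer $m\ge1/\delta$ and put $M=3m+2$. For finitely supported $\nu:\mathbb Z^d\to\mathbb R$, define
$$\Delta_y\nu(k)=\nu(k)-\nu(k+y),\qquad\|\nu\|_*=\sum_{l=1}^d\|\Delta_{e_l}^m\nu\|_{\ell^2}.$$
For $\sigma\in\{\pm1\}^d$ we have $|1-e^{i\sigma\cdot\theta}|\le\sum_l|1-e^{i\theta_l}|$. By Plancherel's theorem,
$$\|\Delta_\sigma^m\nu\|_{\ell^2}\lesssim\|\nu\|_*.\tag{9}$$

Let $b=2a+1$ be a large odd integer. In this subsection all constants are deterministic and independent of $b$. Let $u$ be the uniform probability on $\{-a,\dots,a\}$, and set
$$Q=(u^{*M})^{\otimes d},\qquad D=\{y\in\mathbb Z^d:|y|_\infty\le(M-1)a\},\qquad\tau=(4d+4)b^{-1/\delta}.$$
The function $Q$ is supported in $|y|_\infty\le Ma$ and is nonincreasing in each $|y_l|$. The measure $u^{*M}$ gives mass at least $(2M)^{-M}$ to $[(M-1)a,Ma]$, as one sees by requiring every summand to be at least $a-a/M$. Hence $Q\gtrsim b^{-d}$ on $D$. In contrast, $\tau=o(b^{-d})$ because $\delta<1/d$.

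Let $\vartheta_z$, $z\in\mathbb Z^d$, be independent and uniform on $(0,1)$. Partition $\mathbb Z^d$ into orthants $O_\sigma$, $\sigma\in\{\pm1\}^d$, counting zero as positive. Define
$$h_z=\tau1_{\{Q>\vartheta_z\tau\}}-\min(Q,\tau),\qquad g_{z,\sigma}=h_z1_{O_\sigma}-\Big(\sum_{y\in O_\sigma}h_z(y)\Big)u^{\otimes d}.$$
These functions are supported in $|y|_\infty\le Ma$, and
$$\mathbb Eg_{z,\sigma}=0,\quad\sum_yg_{z,\sigma}(y)=0,\quad|g_{z,\sigma}|\lesssim\tau,\quad\|g_{z,\sigma}\|_*\lesssim\tau b^{(d-1)/2}\lesssim b^{-\rho_0}.\tag{10}$$
For the last estimate, note that both terms of $h_z$ are unimodal on coordinate lines, with height at most $\tau$. So $g_{z,\sigma}$ has total variation $O(\tau)$ on each of the $O(b^{d-1})$ coordinate lines that meet its support.

Define a kernel on $\mathbb Z^d$ by
$$T(k,j)=Q(j-bk)+\sum_\sigma\sum_{i=0}^m(-1)^i\binom mi g_{k-i\sigma,\sigma}\big(j-b(k-i\sigma)\big).$$
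Changing the summation index gives
$$(\nu T)(j)=\sum_k\nu(k)Q(j-bk)+\sum_{z,\sigma}\Delta_\sigma^m\nu(z)\,g_{z,\sigma}(j-bz).\tag{11}$$

**Lemma 11.** For all large $b$ and every choice of the $\vartheta_z$, the following hold.

(a) Each row $T(k,\cdot)$ is a probability vector whose nonzero entries are at least $\tau$. Its support is connected in $\mathbb Z^d$, contains $bk+D$, and lies in $|j-bk|_\infty\le Ma$.

(b) $\|\nu T\|_*\le Cb^{-\rho_0}\|\nu\|_*$ for every finitely supported $\nu$.

*Proof.* (a) The rows sum to one by (10). Write $y=j-bk$.

A point $y'$ in the support of $g_{z,\sigma}$ satisfies $-a\le\sigma_ly'_l\le Ma$ for all $l$. A term of $T$ with $1\le i\le m$ is therefore supported where $-a-mb\le\sigma_ly_l\le Ma-b$. This region lies in $D$, since $a\le b\le3a$ and $M=3m+2$. The terms with $i=0$ sum to $h_k$ plus a multiple of $u^{\otimes d}$, and the latter is supported in $D$.

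So outside $D$ the row equals $Q+h_k$. This is $\max(Q,\tau)$ where $Q>\vartheta_k\tau$, and zero elsewhere. On $D$ the row equals $Q+O(\tau)$, which is at least $\tau$ for large $b$. The support is thus $bk+\{Q>\vartheta_k\tau\}$. It is connected by the monotonicity of $Q$.

(b) In one dimension, $\Delta_1u=b^{-1}\Delta_b1_{\{a\}}$. Hence
$$\Delta^m_{e_l}Q=b^{-m}\Delta^m_{be_l}Q_l,$$
where $Q_l$ is a probability vector bounded by $b^{-d}$ and supported in $|y|_\infty\le Ma$. Applying $\Delta_{e_l}^m$ to the first sum in (11) therefore gives
$$b^{-m}\sum_k\Delta^m_{e_l}\nu(k)\,Q_l(j-bk).$$
The summands have boundedly overlapping supports. So the $\ell^2$ norm is $O(b^{-m-d/2}\|\nu\|_*)$, which suffices since $m\ge\rho_0$. For the second sum in (11), bounded overlap, (9) and (10) give $O(b^{-\rho_0}\|\nu\|_*)$. ∎

### 6.2. Construction of the path

Take a large odd $b_0$ and put $b_n=b_0+2n$. Let $T_n$ be independent kernels as above, with $b=b_n$. Set
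$$r_0=1,\qquad r_{n+1}=r_n/b_n,\qquad\lambda_n=2^nr_n^{1/\delta}.$$
Since $r_n$ decreases factorially,
$$\sum_nC^nr_n^\varepsilon<\infty\qquad\text{for all }C,\varepsilon>0.\tag{12}$$

We construct nested partitions of $[0,1)$ into half-open intervals called *blocks*. Each block of level $n$ has length in $[\lambda_n,2\lambda_n)$ and carries a label in $\mathbb Z^d$. Consecutive blocks have equal or neighbouring labels. At level $0$ there is one block, with label $0$.

Let $I$ be a block of level $n$ with label $k$. Let $k'$ be the label of the next block, or $k'=k$ if $I$ is the last. By Lemma 11(a), the support of $T_n(k,\cdot)$ is connected and contains $b_nk$ and $b_nk'$. It therefore carries a nearest-neighbour walk from $b_nk$ to $b_nk'$ that visits each site at least once and at most $2d+2$ times. To obtain one, go around a spanning tree and then follow a simple path.

Allocate time $|I|T_n(k,j)$ to the site $j$, divide it equally among the visits to $j$, and arrange the visits inside $I$ in the order of the walk. Each visit lasts at least $2b_n^{-1/\delta}\lambda_n=\lambda_{n+1}$. Cut each visit to $j$ into equal blocks with length in $[\lambda_{n+1},2\lambda_{n+1})$, all labelled $j$. The last new block in $I$ and the first new block after $I$ both have label $b_nk'$, so the induction continues.

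Let $w^n_t=r_nk$ on the blocks of level $n$ with label $k$. Then $\|w^{n+1}-w^n\|_\infty\le Cr_n$. So $w^n$ converges uniformly to a path $w$, with $\|w-w^n\|_\infty\le Cr_n$.

If $\lambda_{n+1}<|t-s|\le\lambda_n$, then $s$ and $t$ lie in equal or consecutive blocks of level $n$. Thus $|w_t-w_s|\lesssim r_n$. Moreover,
$$r_n^{1/\delta}=2^{-n-1}b_n^{1/\delta}\lambda_{n+1}\lesssim|t-s|.$$
Hence $w$ extends to an element of $C^\delta$.

### 6.3. Fourier decay

Fix $n$ and $k$. For $N\ge n$, let $\nu_N=1_{\{k\}}T_n\cdots T_{N-1}$. Lemma 11(b) gives the deterministic bound
$$\|\nu_N\|_*\le C^{N+1}(r_N/r_n)^{\rho_0}.$$
Put
$$S(\theta)=\prod_{l=1}^d\Big(\frac{\sin(\theta_l/2)}{\theta_l/2}\Big)^M,\qquad F_N(\xi)=S(r_N\xi)\,\hat\nu_N(r_N\xi).$$
For every base $b$ we have $S(\theta)\hat Q(\theta)=S(b\theta)$. So (11) gives
$$F_{N+1}(\xi)-F_N(\xi)=S(r_{N+1}\xi)\sum_{z,\sigma}\Delta^m_\sigma\nu_N(z)\,e^{ir_N\xi\cdot z}\,\hat g_{z,\sigma}(r_{N+1}\xi),$$
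where the $g_{z,\sigma}$ are those of $T_N$.

Given $T_0,\dots,T_{N-1}$, the contributions of different $z$ are independent and centred. Also $|\hat g_{z,\sigma}|\lesssim\tau b_N^d\lesssim1$. Fix $0<\rho<\rho_0$, so that $|S(\theta)|\lesssim|\theta|^{-\rho}$. Hoeffding's inequality and (9) yield
$$\|F_{N+1}(\xi)-F_N(\xi)\|_{L^p}\lesssim_pC^N(r_N/r_n)^{\rho_0}(r_{N+1}|\xi|)^{-\rho}.$$
These bounds are summable by (12), and $|F_n(\xi)|\lesssim(r_n|\xi|)^{-\rho}$. The limit $F^{n,k}=\lim_NF_N$ therefore satisfies
$$\|F^{n,k}(\xi)\|_{L^p}\lesssim_{p,\rho}r_n^{-\rho_0}|\xi|^{-\rho},\tag{13}$$
uniformly in $n$ and $k$.

If $I$ is a block of level $n$ with label $k$, then $w^N$ spends time exactly $|I|\nu_N(j)$ at $r_Nj$ during $I$. Thus $\Phi^w_I=|I|F^{n,k}$.

Labels of level $n$ satisfy $|k|\le C/r_n$. For $R\le|\xi|\le2R$, apply the net argument to (13) for the $R^{O(1)}$ pairs $(n,k)$ with $r_n\ge1/(2R)$ and $|k|\le C/r_n$. We obtain, almost surely, for every $\rho<\rho_0$ and every block $I$ of every level $n$,
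$$|\Phi^w_I(\xi)|\lesssim_\rho\lambda_n\min\{1,r_n^{-\rho_0}|\xi|^{-\rho}\}\qquad(|\xi|\ge1).$$
For the omitted levels, where $r_n<1/|\xi|$, this bound is trivial.

Up to a null set, any interval $J$ is the union of the maximal blocks it contains. At level $n\ge1$ there are at most $4\lambda_{n-1}/\lambda_n\le C^n$ of these, and only levels with $r_n^{1/\delta}\le|J|$ occur. For $0<\beta<1$, use $\min(1,x)\le x^\beta$, $\rho_0\le1/\delta$ and (12) to get
$$|\Phi^w_J(\xi)|\lesssim|\xi|^{-\beta\rho}\sum_{n:\ r_n^{1/\delta}\le|J|}C^nr_n^{1/\delta-\beta\rho_0}\lesssim|J|^{1-\delta\rho_0}|\xi|^{-\beta\rho}.$$
Hence $\rho_w(1-\delta\rho_0)\ge\rho_0$. Together with (1) and part (1) of the theorem, this proves Theorem B(2). ∎

### 6.4. Explicit paths: proof of Theorem B(3)

We extend Kôno's idea of combining the coordinates of a Peano curve. The $n$-dimensional Peano curve $P:[0,1]\to[0,1]^n$ is $1/n$-Hölder. It sends Lebesgue measure on each interval $I=[j3^{-nk},(j+1)3^{-nk}]$ to Lebesgue measure on an axis-parallel cube of side $r=3^{-k}$ [Mi]. For $n=1$, take $P(t)=t$.

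Let $a_j=(1,j,\dots,j^{d-1})$ for $1\le j\le2n$. Any $d$ of these vectors are linearly independent. So there is $\kappa>0$ such that, for each $\xi\ne0$, at most $d-1$ indices $j$ are *bad*, meaning that $|\xi\cdot a_j|<\kappa|\xi|$. With $c=\kappa/(4\max_j|a_j|)$, define
$$w_t=\sum_{l=1}^n\big(P_l(t)\,a_l+c\,P_l(t)^2\,a_{n+l}\big).$$

For $I$ as above, $\Phi^w_I(\xi)$ is a product of $n$ integrals, each over a subinterval of $[0,1]$ of length $r$. The $l$-th integral has phase $(\xi\cdot a_l)x+c(\xi\cdot a_{n+l})x^2$. It is always at most $r$. By van der Corput's lemma, it is $O(|\xi|^{-1})$ if $l$ is not bad, and $O(|\xi|^{-1/2})$ if $n+l$ is not bad.

Each bad index thus costs at most $1/2$ in the decay exponent, and at least $n-d+1$ factors are $O(|\xi|^{-1})$. For $|\xi|\ge2$ this gives
$$|\Phi^w_I(\xi)|\lesssim\min\{r^n,|\xi|^{-\rho_0}\},\qquad|\Phi^w_I(\xi)|\lesssim r^n\min\{1,(r|\xi|)^{-(n-d+1)}\}.$$

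Up to a null set, any interval $J$ is a disjoint union of such intervals, with $O(1)$ of each generation. Summing the first estimate gives $|\Phi_J^w(\xi)|\lesssim|\xi|^{-\rho_0}\log|\xi|$. So $\rho_w(0)=\rho_0$, by part (1).

If $n\ge2d-2$, then $n/2\le n-d+1$, and the second estimate is $O(r^{n/2}|\xi|^{-n/2})$. Summing the geometric series gives $|\Phi_J^w(\xi)|\lesssim|J|^{1/2}|\xi|^{-n/2}$. ∎

## 7. Proof of Theorem C

For the positive statements it suffices to treat $\gamma=0$. Indeed, we can apply that case to all integer multiples of $\omega$ and interpolate with $|\Phi^w_I|\le|I|$.

For $R=2^n$, put $m=\lceil\omega(2R)\rceil$ and $N=\lceil Re^{4m}\rceil$. We choose a random vector $\zeta$ with
$$|\mathbb Ee^{i\xi\cdot\zeta}|\le e^{-m}\qquad\text{for }|\xi|\ge R.$$

* For $C^0$, follow Ingham [In] and let $\zeta$ be a sum of $m$ independent vectors, each uniform on $[-e\sqrt d/R,\,e\sqrt d/R]^d$. Then $|\zeta|\lesssim m/R$.
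* For $L^p$, let $R\zeta$ have a fixed Schwartz density whose Fourier transform is supported in the open unit ball.

Let $\psi_n:\mathbb R\to[0,1]$ be continuous, supported in $[0,1]$, and equal to $1$ on a set of measure at least $1-1/N$. With independent copies $\zeta_k$ of $\zeta$, chosen independently for different $n$, put
$$V_n(t)=\sum_{k=0}^{N-1}\zeta_k\psi_n(Nt-k).$$
For $C^0$, we have $\sum_n\|V_n\|_\infty\lesssim\sum_n2^{-n}\omega(2^{n+1})<\infty$, by the integral condition. For $L^p$, we have $\mathbb E\|V_n\|_{L^p}\lesssim2^{-n}$. So $\sum_nV_n$ converges almost surely in the relevant space. Its law is tight because the space is separable.

Fix $f$ and put $X=f+\sum_jV_j$. Let $R\le|\xi|\le2R$, and let $I$ have endpoints in $N^{-1}\mathbb Z$. Conditionally on all $V_j$ with $j\ne n$, the variable $\Phi^X_I(\xi)$ is a sum of at most $N$ independent terms of modulus at most $1/N$. Its conditional mean has modulus at most $e^{-m}+1/N$. By Hoeffding's inequality,
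$$\mathbb P\big(|\Phi_I^X(\xi)|>e^{-m}+N^{-1}+N^{-1/4}\big)\le4e^{-c\sqrt N}.$$

Take a union bound over these intervals and over a $1/N$-net of the annulus. There are $N^{O(1)}$ choices and $N\ge2^n$, so Borel–Cantelli applies. Passing to arbitrary $I$ and $\xi$ costs $O((1+\|X\|_{L^1})/N)$. Hence, almost surely, $|\Phi_I^X(\xi)|\lesssim e^{-m}\le e^{-\omega(|\xi|)}$. This proves both positive statements.

Finally, let $w$ be bounded. Then $F(z)=\Phi^w_{[0,1]}(ze_1)$ is entire of exponential type and bounded on $\mathbb R$, and $F(0)=1$. Every such function satisfies
$$\int_{\mathbb R}\frac{\log|F(x)|}{1+x^2}\,dx>-\infty$$
(see [Koo, Ch. III]). So (3) forces $\int_1^\infty\omega(r)r^{-2}dr<\infty$. ∎
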